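\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=2.6cm]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\p}{\partial}
\newcommand{\D}{\mathrm{D}}
\newcommand{\B}{\mathrm{B}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\VV}{\mathcal{V}}
\newcommand{\XX}{\mathcal{X}}
\newcommand{\MM}{\mathsf{M}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Ob}{\overline{\Omega}}
\newcommand{\norm}[1]{\Vert#1\Vert}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\dive}{div}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\supp}{supp}

\begin{document}
\title{\bf\Large Stable determination of an electromagnetic medium from one\\ boundary measurement, without geometric assumptions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

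\begin{abstract}
We prove that, for almost every initial state, one boundary measurement of the magnetic field determines both coefficients of the isotropic time-dependent Maxwell system with H\"older stability. The medium may trap rays, it need not be known near the boundary, and the observation time is optimal. The exponent tends to one as the smoothness of the medium increases. We show that the rate of this convergence has the right order, and that Lipschitz stability fails in trapping media. Under the pseudo-convexity assumption of Bellassoued, Cristofol and Soccorsi, we improve their H\"older estimate with two measurements to a Lipschitz estimate with one.
\end{abstract}

\section{Introduction}

Let $\Omega\subset\R^3$ be a bounded connected open set with $C^\infty$ boundary $\Gamma$ and outer unit normal $\nu$. A \emph{medium} is a pair $q=(\mu,\lambda)$ of positive functions on $\Ob$, the reciprocals of the permeability and of the permittivity. When the boundary is a perfect conductor, the field $\Phi=(\D,\B)$ satisfies
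\begin{equation}\label{max}
\begin{array}{ll}
\D'=\curl(\mu\B),\quad \B'=-\curl(\lambda\D),\quad \dive\D=\dive\B=0 & \text{in }\Omega\times\R,\\[2pt]
\D\times\nu=0,\quad \B\cdot\nu=0 & \text{on }\Gamma\times\R,\\[2pt]
\Phi(0)=\Phi_0=(\D_0,\B_0) & \text{in }\Omega,
\end{array}
\end{equation}
where $'=\p_t$. For any pair of real functions $f=(f_\mu,f_\lambda)$ put
\[
A_f(\D,\B)=\big(\curl(f_\mu\B),\,-\curl(f_\lambda\D)\big),
\]
so that the evolution equation is $\Phi'=A_q\Phi$. We use the spaces
\begin{gather*}
\HH_0=\{(\D,\B)\in L^2(\Omega)^6:\ \dive\D=\dive\B=0,\ \B\cdot\nu=0\},\\
\VV=\{(\D,\B)\in\HH_0\cap H^1(\Omega)^6:\ \D\times\nu=0\},
\end{gather*}
and the classes of media
\[
\Lambda^m(M)=\{q\in C^m(\Ob)^2:\ \mu,\lambda\ge 1/M,\ \norm{q}_{C^m}\le M\}.
\]
If $f\in C^1$, then $A_f$ maps $\VV$ boundedly into $\HH_0$. The direct problem is settled by the following classical facts (see \cite[Chap.~IX]{DL} and \cite[\S1]{BCS}; the last one follows from Duhamel's formula).

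\begin{lemma}\label{direct}
Let $q\in\Lambda^1(M)$ and $S=\mathrm{diag}(\sqrt\lambda\,I_3,\sqrt\mu\,I_3)$. With domain $H_0(\curl,\Omega)\times H(\curl,\Omega)$, the operator $A_q$ generates a group $U_q(t)$ on $L^2(\Omega)^6$ which preserves the norm $\norm{S\Phi}_{L^2}$ and the spaces $\HH_0$ and $\VV$. If $G\in\VV$ and $F\in C^1([0,T];\HH_0)$, then the solution of $W'=A_qW+F$, $W(0)=G$ belongs to $C([0,T];\VV)\cap C^1([0,T];\HH_0)$, and
\begin{equation}\label{energy}
\norm{W}_{C(H^1)}+\norm{W'}_{C(L^2)}\le C\big(\norm{G}_{H^1}+\norm{F}_{C^1(L^2)}\big),\qquad C=C(\Omega,T,M).
\end{equation}
The same holds for negative times.
\end{lemma}

\subsection{Inverse problem}

We want to recover $\mu$ and $\lambda$ from the boundary values of a single solution of \eqref{max}. The initial state must not depend on the unknown medium.

The closest earlier result is due to Bellassoued, Cristofol and Soccorsi \cite[Theorem 1]{BCS}. They use two initial states subject to a rank condition, and they measure the tangential part $\B_\tau$ and the normal part $\D_\nu$ on all of $\Gamma\times(-T,T)$. They obtain a H\"older estimate, with an unspecified exponent, for media which are known near $\Gamma$ and satisfy
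\begin{equation}\label{pc}
\tfrac32\,|\nabla\log(\mu\lambda)|\,|x-x_0|\le 1-\rho/c_0\quad\text{in }\Ob.
\end{equation}
Here $x_0\notin\Ob$, $c_0$ is a lower bound for $\mu\lambda$, and $0<\rho<c_0$. Their proof follows the Carleman estimate method of Bukhgeim and Klibanov \cite{BK}. So do the works \cite{Li,LY} on bi-isotropic and anisotropic media, and \cite{IY1,IY2,BY} on scalar equations. This method requires a pseudo-convexity condition such as \eqref{pc}, or a convex foliation as in Stefanov and Uhlmann \cite{SU}, and these conditions exclude closed rays.

Such conditions can be dropped when infinitely many experiments are available. See \cite{KLS} for Maxwell's system with the full response operator. For the scalar wave equation, Ilmavirta, Saksala, Tarikere and Uhlmann \cite{ISTU} recently proved uniqueness of the wave speed from point sources placed at every point of the unknown region. With one pseudorandom or random source, Helin, Lassas and Oksanen \cite{HLO1,HLO2} recovered the scattering relation, and hence the speed when the metric is simple. Identification from random inputs has been studied for analytic models with finitely many parameters in \cite{APSS,BHOT}; see also the recent preprint \cite{Ran}. We know of no earlier stability estimate for \eqref{max} with finitely many measurements and no condition on the rays.

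Our main argument uses no Carleman estimate. Every point is joined to $\Gamma$ by a shortest ray, however many other rays are trapped. We deduce that the difference of the initial-to-boundary maps of two media has many singular values which are not too small. A random initial state then separates the two media with a probability so close to one that all pairs can be treated at once. This last step is modelled on the embedding theorem of Hunt and Kaloshin \cite{HK}, and we claim no novelty for the principle behind it.

\subsection{Notation and statement of the main results}

Let $\XX^k$ be the closure in $H^k(\Omega;\R^6)$ of the pairs of divergence-free $C_c^\infty(\Omega)$ fields. Then $\XX^1\subset\VV$, and mollification shows that $A_f:\XX^k\to\XX^{k-1}$ is bounded when $f\in C^k(\Ob)^2$. Fix an integer $p\ge3$, an orthonormal basis $(e_j)$ of $\XX^{p+2}$, and independent standard Gaussian variables $g_j$. Since $2>3/2$, the embedding $\XX^{p+2}\subset\XX^p$ is Hilbert--Schmidt. Hence
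\[
\Xi=\sum_j g_je_j
\]
converges almost surely in $\XX^p$, and its law has full support.

We extend media to $\R^3$ by applying to $(\log\mu,\log\lambda)$ a fixed bounded linear extension operator $C^m(\Ob)\to C^m(\R^3)$, whose values are supported in a fixed ball. The wave speed is $\gamma=\sqrt{\mu\lambda}$. A \emph{ray} is a unit speed geodesic of the metric $\gamma^{-2}dx^2$. We write $d_q$ for the distance induced by this metric in $\Ob$, and
\[
T(q)=\max_{x\in\Ob}d_q(x,\Gamma).
\]
Given $T>0$, an open set $\Gamma_0\subset\Gamma$ and $\eps>0$, we call $y\in\Ob$ \emph{$\eps$-visible for $q$} if there is a ray $x(t)$, $0\le t\le t_1\le T$, such that
\begin{equation}\label{vis}
x(0)=y,\qquad \dist(x(t_1),\Omega)\ge\eps,\qquad \dist(x(t),\Gamma\setminus\Gamma_0)\ge\eps\quad(0\le t\le t_1).
\end{equation}
Here $\dist$ is the Euclidean distance, and the last condition is void if $\Gamma_0=\Gamma$. Finally, $(\D_i,\B_i)=U_{q_i}(t)\Phi_0$ is the field in the medium $q_i$.

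\begin{theorem}\label{T1}
Let $p\ge3$ and $m\ge p+4$ be integers, let $T>0$, and put
\[
\kappa=\frac{m-p-3}{m+p+1}.
\]
Fix any $\Phi_*\in\XX^p$ and any open set $\Gamma_0\subset\Gamma$. Almost surely, the initial state $\Phi_0=\Phi_*+\Xi$ has the following two properties.
\begin{enumerate}
\item[(i)] For every $M>0$ and $T_0<T$ there is $C>0$ such that
\begin{equation}\label{main}
\norm{q_1-q_2}_{L^\infty(\Omega)}\le C\,\norm{(\B_1-\B_2)_\tau}_{L^2(\Gamma\times(0,T))}^{\kappa}\,\norm{q_1-q_2}_{C^m(\Ob)}^{1-\kappa}
\end{equation}
for all $q_1,q_2\in\Lambda^m(M)$ with $T(q_1)\le T_0$.
\item[(ii)] For every $M>0$ and $\eps>0$ there is $C>0$ such that
\[
|q_1(y)-q_2(y)|\le C\,\norm{(\B_1-\B_2)_\tau}_{L^2(\Gamma_0\times(0,T))}^{\kappa}\,\norm{q_1-q_2}_{C^m(\Ob)}^{1-\kappa}
\]
for all $q_1,q_2\in\Lambda^m(M)$ and all points $y$ which are $\eps$-visible for $q_1$.
\end{enumerate}
\end{theorem}

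The exceptional null set does not depend on the media. Thus one initial state, which can be found arbitrarily close to any element of $\XX^3$, identifies every $C^7$ medium with $T(q)<T$. The class $C^7$ is also the one given in \cite{BCS} as sufficient for the a priori bound on solutions assumed there. By interpolation, \eqref{main} gives an estimate in $H^2(\Omega)$ with exponent $\kappa(1-2/m)$. It gives Lipschitz stability on every finite-dimensional linear family of $C^m$ media.

The time is optimal. If $T<T(q)$, then by finite speed of propagation a change of $q$ near a point farthest from $\Gamma$ does not affect the data.

Part (ii) applies at every point joined to $\Gamma_0$, in time less than $T$, by a ray which stays in $\Omega$ and arrives transversally. If $\Gamma$ is strictly convex for the metric of $q_1$, shortest paths from interior points to boundary points are such rays. In that case \emph{any} nonempty open $\Gamma_0$ gives uniqueness in all of $\Omega$ as soon as $T>\max_x d_{q_1}(x,\Gamma_0)$.

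One would like to take $\kappa=1$ in Theorem \ref{T1}. This is impossible, whatever the initial state in $\XX^p$, even if the whole field is measured.

\begin{theorem}\label{T2}
Let $p\ge3$ and $m\ge p+1$. Let $q$ be a $C^\infty$ medium having a ray which stays in $\Omega$ for $|t|\le T$. Then there are media $q_h$, $0<h\le h_0$, bounded in $C^m$ and equal to $q$ outside a fixed compact subset of $\Omega$, such that $\norm{q_h-q}_{L^2(\Omega)}\ge ch^m$ and
\[
\norm{(U_{q_h}-U_q)\Phi_0}_{H^k(\Gamma\times(-T,T))}\le C\norm{\Phi_0}_{H^p}\,h^{m+p-2-k}
\]
for all $\Phi_0\in\XX^p$ and all integers $0\le k\le p-3$.
\end{theorem}

Some media satisfy this hypothesis for all $T$: if $\gamma(x)=|x-x_*|$ near a sphere in $\Omega$ centred at $x_*$, its great circles are closed rays. For such media, no finite family of initial states in $\XX^p$ yields a Lipschitz estimate in these norms. Taking $k=0$, we see that the supremum $\kappa_*$ of the exponents for which \eqref{main} holds for some $\Phi_0\in\XX^p$ satisfies
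\[
\frac{p-2}{m+p-2}\le1-\kappa_*\le\frac{2p+4}{m+p+1}\qquad(m\ge p+4).
\]
So $1-\kappa_*$ is of exact order $p/m$. We do not determine $\kappa_*$ itself. Nor does Theorem \ref{T1} provide a test for a given initial state, or an explicit value of $C$, which depends on $\Phi_0$.

Under \eqref{pc} we can reach $\kappa=1$, with an explicit condition on the initial state. We adopt the setting of \cite{BCS}. The domain is simply connected, and $\omega$ is the intersection of $\Omega$ with a neighbourhood of $\Gamma$. The class $\Lambda_\omega(M_0)$ consists of the media with $\norm{q}_{C^2}\le M_0$, $\mu\ge\mu_0>0$ and $\lambda\ge\lambda_0>0$, which take prescribed values in $\omega$ and satisfy \eqref{pc} with $c_0=\mu_0\lambda_0$. Put $\mathscr H=H^3(-T,T;L^2(\Gamma))\cap H^2(-T,T;H^1(\Gamma))$.

\begin{theorem}\label{T3}
Let $T>\rho^{-1/2}\max_{\Ob}|x-x_0|$ and $J\ge1$. Let $(\D_0^k,\B_0^k)\in\VV\cap W^{2,\infty}(\Omega)^6$, $1\le k\le J$, satisfy
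\begin{equation}\label{transv}
\sum_k|(x-x_0)\times\B_0^k|>0,\qquad \sum_k|(x-x_0)\times\D_0^k|>0\qquad\text{in }\overline{\Omega\setminus\omega}.
\end{equation}
For every $M>0$ there is $C>0$ such that
\[
\norm{q_1-q_2}_{H^2(\Omega)}\le C\sum_k\Big(\norm{(\B_1^k-\B_2^k)_\tau}_{\mathscr H}+\norm{(\D_1^k-\D_2^k)_\nu}_{\mathscr H}\Big)
\]
for all $q_1,q_2\in\Lambda_\omega(M_0)$ whose solutions $(\D_i^k,\B_i^k)$ are bounded by $M$ in $C^3([-T,T];W^{2,\infty}(\Omega))$.
\end{theorem}

The rank condition of \cite{BCS} implies that $\xi\mapsto(\xi\times\B_0^1,\xi\times\B_0^2)$ is injective, and likewise for $\D_0^1,\D_0^2$. It therefore implies \eqref{transv} with $J=2$, and Theorem \ref{T3} improves \cite[Theorem 1]{BCS} in the same norms. That theorem is stated with $c_0$ in place of $\rho$ in the condition on $T$, but its proof enlarges $T$ until our condition holds; see \cite[\S2.1]{BCS}. One measurement is now allowed. For instance, if a line through $x_0$ with direction $e$ misses $\Ob$, take $\D_0=\B_0=\curl(\frac12\chi\,e\times x)$, where $\chi\in C_c^\infty(\Omega)$ equals one near $\overline{\Omega\setminus\omega}$.

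Section 2 contains a high-frequency estimate for Maxwell's system, which is used in Section 3 to prove Theorem \ref{T1}. Theorems \ref{T2} and \ref{T3} are proved in Sections 4 and 5.

\section{A high-frequency estimate for Maxwell's system}

\subsection{The setting}

In Sections 2 and 3, constants depend only on $\Omega,\Gamma_0,T,M,\eps,m,p$ unless we say otherwise. The norm $\norm{\cdot}$ is that of $L^2$, and fields may be complex.

Let $q\in\Lambda^m(M)$. Define real symmetric $6\times6$ matrices by
\[
\MM(\xi)(d,b)=(\xi\times b,-\xi\times d),\qquad \MM(\xi)=\sum_j\xi_j\MM_j.
\]
Then $A_q=\MM(\nabla)S^2$. The operator
\[
L=S\MM(\nabla)S=\gamma\MM(\nabla)+R
\]
is skew-adjoint on $L^2(\R^3)^6$, and the matrix $R$ is bounded in $C^{m-1}$. The eigenvalues of $\MM(\xi)$ are $0$ and $\pm|\xi|$, each of multiplicity two. Let $\Pi(\xi)$ be the orthogonal projection onto
\[
\ker(\MM(\xi)+|\xi|)=\{(e,\ \xi\times e/|\xi|):\ e\perp\xi\}.
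\]
Differentiating $\MM(\xi)\Pi=-|\xi|\Pi$ and multiplying on the left by $\Pi$ gives
\begin{equation}\label{group}
\Pi\MM_j\Pi=-\frac{\xi_j}{|\xi|}\Pi.
\end{equation}

Let $y$ be $\eps$-visible, let $x(t)$ be a ray as in \eqref{vis}, and let $\theta$ be its initial direction, with $|\theta|=1$. Put $\gamma_0=\gamma(y)$. The ray is the projection of the solution of
\begin{equation}\label{ham}
\dot x=\gamma(x)\frac{\xi}{|\xi|},\qquad \dot\xi=-\gamma_0\nabla\log\gamma(x),\qquad (x,\xi)(0)=(y,\theta),
\end{equation}
along which $\gamma(x(t))|\xi(t)|=\gamma_0$.

Take $0<h\le\eta\le\min(1,\eps/2)$ and $a\in C_c^\infty(\Omega\cap B(y,\eta))$ such that
\begin{equation}\label{amp}
\norm{\p^\alpha a}\le C(\eta/h)^{|\alpha|}\norm{a},\qquad|\alpha|\le m.
\end{equation}
Take a real vector $v_0=(e',\theta\times e')$, where $e'$ is a unit vector orthogonal to $\theta$, and let $v$ solve the whole-space problem
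\begin{equation}\label{free}
v'=Lv\ \text{ in }\R^3\times[0,T],\qquad v(0)=e^{i\theta\cdot x/h}a\,v_0.
\end{equation}
The solution has compact support. The energy estimates for symmetric hyperbolic systems give
\begin{equation}\label{vbound}
\norm{\p_t^jv(t)}_{H^k}\le Ch^{-j-k}\norm{a},\qquad j+k\le2.
\end{equation}
All constants in this section are independent of $h$ and $\eta$.

\subsection{Concentration along a ray}

We control the moments of $v$ in position and frequency, as in the classical limit of quantum mechanics (compare \cite{Hepp}).

\begin{lemma}\label{conc}
For $0\le t\le t_1$ we have $\norm{\,|x-x(t)|\,v(t)}\le C\eta\norm{a}$.
\end{lemma}

\begin{proof}
Write $\nabla_h=-ih\nabla$ and set
\[
u_j=(x_j-x_j(t))v,\qquad w_j=(-ih\p_j-\xi_j(t))v,\qquad I(t)^2=\sum_j\big(\norm{u_j}^2+\norm{w_j}^2\big).
\]
Put $r_0=\eta\norm a$. By \eqref{amp}, $I(0)\le Cr_0$. Since $\MM(\theta)v_0=-v_0$, we also have $\norm{(hL+i\gamma_0)v(0)}\le Cr_0$. This norm is conserved in time. As $hL=i\gamma\MM(\nabla_h)+hR$, it follows that
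\begin{equation}\label{freq}
\norm{(\MM(\nabla_h)+\gamma_0/\gamma)v(t)}\le Cr_0.
\end{equation}
Replacing $\nabla_h$ by $\xi(t)$ and $\gamma_0/\gamma$ by $\gamma_0/\gamma(x(t))=|\xi(t)|$ produces an error at most $CI$. With $\Pi=\Pi(\xi(t))$, we obtain
\begin{equation}\label{pol}
\norm{(1-\Pi)v}\le C(r_0+I).
\end{equation}

A direct computation gives $(\p_t-L)u_j=-(\gamma\MM_j+\dot x_j)v$. The symmetric matrix $N_j=\gamma(x(t))\MM_j+\dot x_j$ satisfies $\Pi N_j\Pi=0$, by \eqref{group} and \eqref{ham}. Hence $|N_jv\cdot\bar v|\le C|v|\,|(1-\Pi)v|$ pointwise. Using \eqref{pol} and $|\gamma(x)-\gamma(x(t))|\le C|x-x(t)|$, we get
\[
\frac{d}{dt}\norm{u_j}^2\le CI(r_0+I).
\]
Similarly,
\[
(\p_t-L)w_j=(\p_j\gamma)\MM(\nabla_h)v-ih(\p_jR)v-\dot\xi_jv.
\]
By \eqref{freq} and \eqref{ham}, the right-hand side equals
\[
\gamma_0\big[\p_j\log\gamma(x(t))-\p_j\log\gamma(x)\big]v
\]
up to an error of norm at most $Cr_0$. Its norm is therefore at most $C(r_0+I)$. Thus $(I^2)'\le C(I^2+r_0^2)$, and Gronwall's lemma completes the proof.
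\end{proof}

\subsection{Reduction to a boundary term}

Put $\Sigma_0=\Gamma_0\times(0,T)$. For a field $\Phi=(\D,\B)$ we write $\mathcal O\Phi=\B_\tau|_{\Sigma_0}$. The next lemma uses $v$ as a test function, which avoids any study of reflections at $\Gamma$.

\begin{lemma}\label{test}
There is $g\in C^1([0,T];L^2(\Gamma_0)^3)$ with $g(T)=0$ and
\[
\norm{g}_{L^2(\Sigma_0)}+h\norm{g'}_{L^2(\Sigma_0)}\le Ch^{-1/2}\norm a,
\]
such that, for every $G\in\VV$,
\[
\Big|\int_\Omega SG\cdot\overline{v(0)}\,dx+\int_{\Sigma_0}\mathcal O(U_qG)\cdot\bar g\,d\sigma dt\Big|\le C\eta\norm G\norm a.
\]
\end{lemma}

\begin{proof}
Let $\chi_0\in C_c^\infty(B(0,\eps))$ equal one on $B(0,\eps/2)$, and put $\chi(x,t)=\chi_0(x-x(t))$. Then $|\nabla_{x,t}\chi|\le C|x-x(t)|$. Write $Sv=(E,H)$ and $\Phi=(\D,\B)=U_q(t)G$. Since $\D\times\nu=0$, Green's formula gives
\[
\frac d{dt}\int_\Omega S\Phi\cdot\chi\bar v\,dx
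=\int_\Omega S\Phi\cdot\big(\chi'-\gamma\MM(\nabla\chi)\big)\bar v\,dx
+\int_\Gamma\chi\mu\,(\nu\times\B)\cdot\bar E\,d\sigma .
\]
By Lemma \ref{conc}, the first term on the right is bounded by $C\eta\norm G\norm a$. We have $\chi(\cdot,0)=1$ on $\supp a$. By \eqref{vis}, $\chi$ vanishes on $\Gamma\setminus\Gamma_0$, and it vanishes on $\Ob$ for $t$ near $t_1$. Integrate over $(0,t_1)$, and take $g=\chi\mu\,E\times\nu$, extended by zero for $t>t_1$. The bounds on $g$ follow from \eqref{vbound} and the trace inequality $\norm{u}_{L^2(\Gamma)}^2\le C\norm u\norm u_{H^1}$.
\end{proof}

\section{Inverse problem}

The proof of Theorem \ref{T1} has three steps. We first write the difference of the data as a linear operator applied to $\Phi_0$. We then bound the singular values of this operator from below. Finally, we compare the resulting probability estimate with the metric entropy of the class of media.

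\subsection{Linearized inverse problem}

Let $z=(q_1,q_2,f)$, where $q_1,q_2\in\Lambda^m(M)$ and $f\in C^m(\Ob)^2$. For $\Phi\in\XX^2$, let $W=W_z\Phi$ solve
\[
W'=A_{q_1}W+A_fU_{q_2}(t)\Phi,\qquad W(0)=0,
\]
and put $K_z\Phi=\mathcal O(W_z\Phi)$. This expression is linear in $\Phi$ and in $f$, and
\begin{equation}\label{diff}
W_{(q_1,q_2,q_1-q_2)}\Phi=U_{q_1}\Phi-U_{q_2}\Phi.
\end{equation}

\begin{lemma}\label{lin}
Each $K_z$ is bounded from $\XX^2$ to $L^2(\Sigma_0)^3$. For $\Phi\in\XX^3$ we have
\begin{equation}\label{ident}
U_{q_1}(t)A_f\Phi=\p_tW_z\Phi-W_zA_{q_2}\Phi.
\end{equation}
If $\tilde z=(\tilde q_1,\tilde q_2,\tilde f)$ is a second triple and $\norm f_{C^m},\norm{\tilde f}_{C^m}\le1$, then
\begin{equation}\label{lip}
\norm{K_z\Phi-K_{\tilde z}\Phi}\le C\norm{z-\tilde z}_{C^2}\norm\Phi_{H^3}.
\end{equation}
\end{lemma}

\begin{proof}
If $\Phi\in\XX^2$, then $A_{q_2}\Phi\in\VV$, so $U_{q_2}\Phi\in C^1([0,T];\VV)$. By \eqref{energy},
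\[
\norm{W_z\Phi}_{C(H^1)}\le C\norm f_{C^1}\norm\Phi_{H^2},
\]
which proves the first assertion. Differentiating
\[
W_z\Phi(t)=\int_0^tU_{q_1}(t')A_fU_{q_2}(t-t')\Phi\,dt'
\]
gives \eqref{ident}. This identity in turn yields
\begin{equation}\label{W1}
\norm{W_z\Phi}_{C^1(H^1)}\le C\norm f_{C^2}\norm\Phi_{H^3}.
\end{equation}
The difference $Z=W_z\Phi-W_{\tilde z}\Phi$ vanishes at $t=0$ and solves
\[
Z'-A_{\tilde q_1}Z=A_{q_1-\tilde q_1}W_z\Phi+A_{f-\tilde f}U_{q_2}\Phi+A_{\tilde f}(U_{q_2}-U_{\tilde q_2})\Phi.
\]
By \eqref{diff} and \eqref{W1}, the right-hand side is bounded in $C^1([0,T];\HH_0)$ by $C\norm{z-\tilde z}_{C^2}\norm\Phi_{H^3}$. Now \eqref{lip} follows from \eqref{energy} and the trace theorem.
\end{proof}

\subsection{Preliminary estimates}

\begin{lemma}\label{ball}
Let $u\in C^m(\Ob;\R)$ satisfy $\norm u_{C^m}\le1$ and $|u(y)|\ge\delta>0$ at some $y\in\Ob$. Then there are a ball $B\subset\Omega\cap B(y,\delta^{1/m})$ of radius $r=c\delta^{1/m}$ and a number $b\ge c\delta$ such that
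\[
b\le|u|\le Cb,\qquad|\nabla u|\le Cb/r\qquad\text{in }B.
\]
\end{lemma}

\begin{proof}
Extend $u$ to $\R^3$, and let $P$ be its Taylor polynomial of degree $m-1$ at $y$. Put $r_1=c_1\delta^{1/m}$, with $c_1$ small. As $\Gamma$ is smooth, $\Omega\cap B(y,r_1)$ contains a ball $B(y',2c_2r_1)$, where $c_2$ depends only on $\Omega$. Let $4b=|P(y'')|$ be the maximum of $|P|$ on $\overline B(y',c_2r_1)$. Scaling and the equivalence of norms on polynomials give
\[
|P|+r_1|\nabla P|\le Cb\quad\text{in }B(y,r_1),
\]
with $C$ independent of $c_1$. In particular $b\ge\delta/C$. In the same ball,
\[
|u-P|+r_1|\nabla(u-P)|\le Cr_1^m\le b
\]
if $c_1$ is small enough. Take $B=B(y'',c_3r_1)$, with $c_3\le c_2$ so small that $|P|\ge2b$ in $B$.
\end{proof}

Let $\mathcal Z_\delta$ be the set of triples $z=(q_1,q_2,f)$ with $q_1,q_2\in\Lambda^m(M)$ and $\norm f_{C^m}\le1$, such that
\[
|f(y)|:=\max(|f_\mu(y)|,|f_\lambda(y)|)\ge\delta
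\]
at some point $y$ which is $\eps$-visible for $q_1$. Denote by $\sigma_1(z)\ge\sigma_2(z)\ge\cdots$ the singular values of the compact operator $K_z:\XX^{p+2}\to L^2(\Sigma_0)^3$.

\begin{lemma}\label{sing}
There are $c,\delta_0>0$ such that, for $\delta\le\delta_0$, $z\in\mathcal Z_\delta$ and $0<h\le c\delta^{1/m}$,
\[
\sigma_n(z)\ge c\,\delta\,h^{p+5/2}\qquad\text{whenever }1\le n\le c\,\delta^{3/m}h^{-3}.
\]
\end{lemma}

\begin{proof}
Complexification does not change the singular values. We use Section 2 with $q=q_1$ and a small constant $\eta$, to be fixed below, and we take $\delta_0=\eta^m$.

Suppose first that $|f_\mu(y)|\ge\delta$, and let $B,r,b$ be given by Lemma \ref{ball} for $u=f_\mu$. Then $B\subset\Omega\cap B(y,\eta)$, and $f_\mu$ has constant sign in $B$. If $h\le\eta r$, the ball $B$ contains at least $c(\eta r/h)^3$ disjoint balls $B(y_l,h/\eta)$. Fix a nonzero $\psi\in C_c^\infty(B(0,1))$, and let $\mathcal A$ be the complex span of the functions $\psi(\eta(x-y_l)/h)$. Their supports are disjoint, so every $a\in\mathcal A$ satisfies \eqref{amp}.

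Choose a real unit vector $e\perp\theta$ and put
\[
w=-ih\curl(e^{i\theta\cdot x/h}a\,e)=e^{i\theta\cdot x/h}\big(a\,\theta\times e-ih\nabla a\times e\big),
\qquad \Phi_a=(0,w),\qquad G=hA_f\Phi_a .
\]
Since $h|\nabla f_\mu|\le C\eta b$ in $B$, \eqref{amp} gives
\[
\norm{G-(-if_\mu e^{i\theta\cdot x/h}a\,e,\ 0)}\le C\eta b\norm a,\qquad\norm G\le Cb\norm a.
\]
With $v_0=(e,\theta\times e)$ in \eqref{free}, it follows that
\[
\Big|\int_\Omega SG\cdot\overline{v(0)}\,dx\Big|\ge\Big|\int_B\sqrt{\lambda_1}\,f_\mu|a|^2dx\Big|-C\eta b\norm a^2\ge(M^{-1/2}-C\eta)\,b\norm a^2 .
\]
If instead $|f_\lambda(y)|\ge\delta$, we get the same bounds with $u=f_\lambda$, $\Phi_a=(w,0)$ and $v_0=(-\theta\times e,e)$.

None of these constants depends on $\eta$. We can therefore fix $\eta$ so small that Lemma \ref{test} yields
\[
c\,\delta\norm a^2\le\Big|\int_{\Sigma_0}\mathcal O(U_{q_1}G)\cdot\bar g\,d\sigma dt\Big|.
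\]
By \eqref{ident},
\[
\mathcal O(U_{q_1}G)=h\,\p_tK_z\Phi_a-K_z\Psi_a,\qquad\text{where }\Psi_a=hA_{q_2}\Phi_a.
\]
We integrate by parts in $t$. There are no endpoint terms, because $K_z\Phi_a$ vanishes at $t=0$ and $g(T)=0$. The bounds on $g$ then give
\begin{equation}\label{low}
c\,\delta h^{1/2}\norm a\le\norm{K_z\Phi_a}+\norm{K_z\Psi_a},\qquad a\in\mathcal A.
\end{equation}

The fields $\Phi_a$ and $\Psi_a$ depend linearly on $a$. Since $m\ge p+3$, they belong to $\XX^{p+2}$, with norms at most $Ch^{-p-2}\norm a$. If $2n\le\dim\mathcal A$, there is $a\neq0$ for which both are orthogonal to the first $n-1$ right singular vectors of $K_z$. For this $a$, the right-hand side of \eqref{low} is at most $C\sigma_n(z)h^{-p-2}\norm a$. As $\dim\mathcal A\ge c\,\delta^{3/m}h^{-3}$, the lemma follows.
\end{proof}

\begin{lemma}\label{small}
If $\sigma_n(z)\ge\sigma>0$, then
\[
\mathbb P\big(\norm{K_z(\Phi_*+\Xi)}\le\tfrac15\sigma\sqrt n\big)\le e^{-n}.
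\]
\end{lemma}

\begin{proof}
The coordinates of $K_z(\Phi_*+\Xi)$ along the first $n$ left singular vectors are independent Gaussian variables with variances at least $\sigma^2$. Their joint density is at most $(2\pi\sigma^2)^{-n/2}$. The unit ball of $\R^n$ has volume at most $(2\pi e/n)^{n/2}$. So the probability is at most $(\sqrt e/5)^n\le e^{-n}$.
\end{proof}

\subsection{Completion of the proof of Theorem \ref{T1}}

We begin with (ii). It is enough to treat one pair $(M,\eps)$, since countably many pairs cover all cases. Put $d=m-p-3\ge1$. For large integers $j$ take
\[
\delta=2^{-j},\qquad h=\delta^{2/d},\qquad n_j=\lfloor c\,\delta^{3/m}h^{-3}\rfloor\asymp\delta^{-\beta},\qquad\beta=\frac6d-\frac3m>0.
\]
Lemma \ref{sing} applies because $2/d>1/m$. Together with Lemma \ref{small}, it gives
\begin{equation}\label{prob}
\mathbb P\big(\norm{K_z\Phi_0}\le c\,\delta^\alpha\big)\le e^{-n_j}\quad\text{for each }z\in\mathcal Z_\delta,
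\qquad\alpha=1+\frac3{2m}+\frac{2(p+1)}d .
\end{equation}

By the theorem of Kolmogorov and Tikhomirov \cite{KT}, a bounded subset of $C^m(\Ob)$ can be covered by $\exp(C\ell^{-3/(m-2)})$ balls of radius $\ell<1$ in the $C^2$ norm. Hence $\mathcal Z_\delta$ contains a $(\delta^\alpha/j)$-net $\mathcal Z'_\delta$, for the $C^2$ norm, with
\[
\log\#\mathcal Z'_\delta\le C(j\delta^{-\alpha})^{3/(m-2)}.
\]
Since $m-2=d+p+1$, we have
\[
\frac{(m-2)\beta}3=1+\frac2m+\frac{2(p+1)}d>\alpha.
\]
Therefore $\log\#\mathcal Z'_\delta\le n_j/2$ for large $j$. By \eqref{prob} and the Borel--Cantelli lemma, almost surely
\[
\norm{K_z\Phi_0}>c\,\delta^\alpha\quad\text{for all large $j$ and all }z\in\mathcal Z'_\delta.
\]
By \eqref{lip}, passing from the net to $\mathcal Z_\delta$ costs at most $C\norm{\Phi_0}_{H^3}\delta^\alpha/j$. So, almost surely, there is $j_0\ge1$ such that
\begin{equation}\label{unif}
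\norm{K_z\Phi_0}\ge\tfrac c2\,2^{-j\alpha}\qquad\text{for all }j\ge j_0\text{ and all }z\in\mathcal Z_{2^{-j}}.
\end{equation}

Now let $q_1\ne q_2$, put $f=(q_1-q_2)/\norm{q_1-q_2}_{C^m}$, and let $y$ be $\eps$-visible for $q_1$ with $f(y)\ne0$. Take the least $j\ge j_0$ such that $2^{-j}\le|f(y)|$. Then $2^{-j}\ge2^{-j_0}|f(y)|$. Moreover $|f(y)|\le1$ and $\alpha\le1+(2p+4)/d=1/\kappa$. Thus \eqref{unif} and \eqref{diff} give
\[
|f(y)|^{1/\kappa}\le C\norm{K_{(q_1,q_2,f)}\Phi_0}=C\,\frac{\norm{(\B_1-\B_2)_\tau}_{L^2(\Sigma_0)}}{\norm{q_1-q_2}_{C^m}},
\]
where $C$ also depends on $j_0$. This proves (ii).

For (i), we apply (ii) with $\Gamma_0=\Gamma$. Let $y\in\Ob$. A shortest path from $y$ to $\Gamma$ is a ray which meets $\Gamma$ orthogonally, at a point $y_1$ and at a time $t_0\le T_0$. If $y\in\Gamma$, take the outgoing normal ray and $t_0=0$. Uniformly for $q_1\in\Lambda^m(M)$,
\[
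x(t_0+t)=y_1+t\gamma(y_1)\nu(y_1)+O(t^2).
\]
Hence $\dist(x(t_0+t),\Omega)\ge ct$ for a small fixed $t\in(0,T-T_0)$. Every point of $\Ob$ is therefore $\eps$-visible, with $\eps$ depending only on $\Omega$, $M$, $m$ and $T-T_0$. This proves (i). \qed

\section{Optimality}

We prove Theorem \ref{T2}. The mechanism is the familiar one, that trapped singularities cause instability (compare \cite{SU}). We may assume that $\norm{\Phi_0}_{H^p}\le1$. In this section $q$ is extended smoothly to $\R^3$ and is constant at infinity.

Let $y$ and $\theta$ be the position and direction of the given ray at $t=0$. Choose real functions $\chi,\chi_1\in C_c^\infty(\Omega)$ supported near $y$, with $\chi\ne0$ and $\chi_1=1$ on $\supp\chi$. Choose a smooth function $\beta(\xi)$, homogeneous of degree zero for $|\xi|\ge1$ and supported in a narrow double cone around $\pm\theta$. We require $\beta=1$ for $|\xi|\ge1$ in a narrower double cone. If the supports are small enough, all rays issued from $\supp\chi_1$ with directions in $\supp\beta$ stay, for $|t|\le T$, in a compact set $\mathcal K\subset\Omega$. Let $\zeta\in C_c^\infty(\Omega)$ equal one near $\mathcal K$.

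The characteristic roots $0,\pm\gamma|\xi|$ have constant multiplicity. By propagation of singularities for such systems \cite[Chaps.~VIII--IX]{Tay}, the whole-space group $e^{tA_q}$ moves wave front sets along the Hamiltonian flows of these three roots. The commutator $[A_q,\zeta]$ is multiplication by a matrix supported away from $\mathcal K$. Consequently
\begin{equation}\label{smooth}
[A_q,\zeta]\,e^{tA_q}\chi_1\beta(-i\nabla)\quad\text{is smoothing, uniformly for }|t|\le T.
\end{equation}

Put
\[
f_h=(\chi\cos(\theta\cdot x/h),0),\qquad q_h=q+h^mf_h.
\]
For small $h$ these media have the stated properties, and it remains to estimate the data. The field $W=h^{-m}(U_{q_h}-U_q)\Phi_0$ solves
\[
W'=A_{q_h}W+F,\qquad W(0)=0,\qquad F=\big(\curl(\cos(\theta\cdot x/h)\,\chi\B),0\big),
\]
where $(\D,\B)=U_q(t)\Phi_0$. Since $\Phi_0$ lies in the domain of $A_q^p$, interior elliptic regularity shows that $\chi\B(t)$ is bounded in $H^p$. For small $h$ we have
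\[
\langle\xi\rangle\langle\xi\mp\theta/h\rangle\ge c/h\ \text{ on }\R^3,\qquad
|\xi\mp\theta/h|\ge c(|\xi|+1/h)\ \text{ on }\supp(1-\beta).
\]
By Plancherel's theorem, for $0\le l\le p-1$,
\begin{equation}\label{Fb}
\norm F_{H^l}\le Ch^{-l-1},\qquad\norm F_{H^{-p-1}}\le Ch^p,\qquad\norm{(1-\beta(-i\nabla))F}_{H^l}\le Ch^{p-l-1}.
\end{equation}

Let $V$ solve $V'=A_qV+F$ in $\R^3$, with $V(0)=0$. Write
\[
F=\chi_1\beta(-i\nabla)F+\chi_1(1-\beta(-i\nabla))F.
\]
Duhamel's formula, \eqref{smooth} and \eqref{Fb} give
\[
\norm V_{H^l}\le Ch^{-l-1},\qquad\norm{[A_q,\zeta]V}_{H^l}\le Ch^{p-l-1},\qquad 0\le l\le p-1.
\]
The field $Z=W-\zeta V$ satisfies the boundary conditions, and
\[
Z'=A_{q_h}Z+F_1,\qquad Z(0)=0,\qquad F_1=h^mA_{f_h}V+[A_q,\zeta]V.
\]
Take $l=k+1\le p-2$. Since $m\ge p+1$,
\[
\norm{F_1}_{H^l}\le C(h^{m-l-2}+h^{p-l-1})\le Ch^{p-k-2}.
\]
The source $F_1$ is supported in a fixed compact subset of $\Omega$, and $q_h$ is bounded in $C^m$. Duhamel's formula therefore gives
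\[
\norm{A_{q_h}^jZ(t)}\le Ch^{p-k-2},\qquad 0\le j\le l.
\]
Near $\Gamma$ we have $q_h=q$, the field $Z=W$ is divergence free, and $\p_t^jZ=A_q^jZ$. Boundary regularity for the div--curl system \cite[Chap.~IX]{DL} then bounds $\p_t^jZ(t)$ in $H^{l-j}$, near $\Gamma$, by $Ch^{p-k-2}$. The trace theorem yields $\norm W_{H^k(\Gamma\times(-T,T))}\le Ch^{p-k-2}$, as required. \qed

\section{The pseudo-convex case}

We prove Theorem \ref{T3}. We use the Carleman estimate of \cite{BCS}, and two devices known for scalar equations. One is a first order Carleman estimate under a transversality condition \cite{IY2,BY}. The other is the absorption of the cut-off error by an energy estimate \cite{IY1}.

Put $Q=\Omega\times(-T,T)$. Choose $\beta<\rho$ with $\beta T^2>\max_{\Ob}|x-x_0|^2$, and let
\[
\varphi=\exp\big(\varsigma(|x-x_0|^2-\beta t^2+\beta_0)\big),\qquad\varphi_0=\varphi(\cdot,0),
\]
where $\varsigma,\beta_0>0$ are suitable constants. By \cite[Lemma 2.2]{BCS} there is $d_0<d_1:=\min_{\Ob}\varphi_0$ with the following property. Let $V=(V_\D,V_\B)$ be divergence free, satisfy the boundary conditions in \eqref{max}, and solve $V'=A_{q_1}V+G$, where $G\in H^1(Q)^6$ vanishes in $\omega\times(-T,T)$. Then, for large $s$,
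\begin{equation}\label{carl}
\begin{split}
\mathcal J&:=\int_Qe^{2s\varphi}\big(s^3|V|^2+s|\nabla_{x,t}V|^2\big)\,dxdt\\
&\le C\int_Qe^{2s\varphi}\big(|G|^2+|\nabla_{x,t}G|^2\big)\,dxdt+Ce^{Cs}\mathcal E^2+Cs^3e^{2d_0s}\norm V^2_{H^1(Q)},
\end{split}
\end{equation}
where $\mathcal E$ is the $H^1(\Gamma\times(-T,T))$ norm of $((V_\D)_\nu,(V_\B)_\tau)$.

Write $\norm u_s=\norm{e^{s\varphi_0}u}_{L^2(\Omega)}$. The function $\varphi_0$ is strictly convex and has no critical point in $\Ob$. Hence the Carleman estimate for the Laplacian \cite[Chap.~VIII]{Hor} gives, for large $s$,
\begin{equation}\label{lap}
\sum_{|\alpha|\le2}\norm{\p^\alpha u}_s^2\le Cs\norm{\Delta u}_s^2,\qquad u\in H_0^2(\Omega).
\end{equation}

We omit the index $k$ of the experiment; squared norms of fields are understood to be summed over $k$. Put
\[
f=q_1-q_2,\qquad W=(U_{q_1}-U_{q_2})\Phi_0,\qquad F=A_fU_{q_2}\Phi_0,\qquad V=W''.
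\]
Then $V'=A_{q_1}V+F''$, and $\mathcal E$ is bounded by the data in Theorem \ref{T3}. Also,
\[
F(0)=W'(0)\in W^{2,\infty}(\Omega)^6,\qquad V(0)=A_{q_1}F(0)+F'(0).
\]
Both fields are divergence free and compactly supported in $\Omega$. The a priori bound gives
\begin{equation}\label{Fpt}
\sum_{j\le3}|\p_t^jF|+\sum_{j\le2}|\nabla\p_t^jF|\le C\sum_{|\alpha|\le2}|\p^\alpha f|.
\end{equation}
Set
\[
\mathcal I=\sum_{|\alpha|\le2}\norm{\p^\alpha f}_s^2,\qquad\mathcal N=\norm{V(0)}_s^2+\norm{\nabla V(0)}_s^2.
\]

\begin{lemma}\label{L51}
For large $s$ we have $s\mathcal I\le C\mathcal N$.
\end{lemma}

\begin{proof}
Since $\Delta F(0)=-\curl\curl F(0)$ for each of the two components, we have
\[
|\Delta F(0)|\le C\big(|\nabla A_{q_1}F(0)|+|\nabla F(0)|+|F(0)|\big).
\]
By the formula for $V(0)$, \eqref{Fpt} and \eqref{lap},
\begin{equation}\label{F0}
\mathcal F:=\sum_{|\alpha|\le2}\norm{\p^\alpha F(0)}_s^2\le Cs(\mathcal N+\mathcal I).
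\end{equation}

Put $u=f_\mu/\mu_2$ and $H_0=\mu_2\B_0$. Both $H_0$ and $\curl H_0=\D_2'(0)$ are bounded in $W^{2,\infty}$. The first component of $F(0)$ is $\nabla u\times H_0+u\curl H_0$. Let $|\alpha|\le2$ and $w=\p^\alpha u$. Applying $\p^\alpha$ in the sense of distributions, we get
\[
\norm{\nabla w\times\B_0}_s^2\le C(\mathcal F+\mathcal I).
\]
Consider the Lipschitz vector field $Y=\sum_k\B_0^k\times((x-x_0)\times\B_0^k)$. It satisfies
\[
Y\cdot\nabla w=\sum_k(\nabla w\times\B_0^k)\cdot((x-x_0)\times\B_0^k).
\]
In particular, \eqref{transv} gives $Y\cdot\nabla\varphi_0\ge c>0$ on $\overline{\Omega\setminus\omega}$, which contains $\supp w$. The identity $\int_\Omega\dive(e^{2s\varphi_0}w^2Y)\,dx=0$, justified by Friedrichs' mollification lemma, now gives
\[
s\norm w_s\le C\norm{Y\cdot\nabla w}_s
\]
for large $s$. The same argument applies to $f_\lambda/\lambda_2$, with $\D_0$ in place of $\B_0$. Since $q_2$ is bounded in $C^2$, we obtain $s^2\mathcal I\le C(\mathcal F+\mathcal I)$. Combining this with \eqref{F0} proves the lemma.
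\end{proof}

\begin{lemma}\label{L52}
For large $s$ we have $\mathcal N\le C(\mathcal J+\mathcal I)$.
\end{lemma}

\begin{proof}
Let $\vartheta(t)$ be smooth, with $\vartheta(-T)=0$ and $\vartheta(0)=1$. Integrating the time derivative of $\int_\Omega\vartheta e^{2s\varphi}|V|^2dx$ over $(-T,0)$ gives $s^2\norm{V(0)}_s^2\le C\mathcal J$.

Do the same with $\int_\Omega\vartheta e^{2s\varphi}|SV'|^2dx$, where $S$ corresponds to $q_1$. Use $V''=A_{q_1}V'+F'''$ and integrate by parts in $x$. The boundary term vanishes because $V_\D'\times\nu=0$. As $\varphi\le\varphi_0$, \eqref{Fpt} gives
\[
\norm{V'(0)}_s^2\le C\int_Qe^{2s\varphi}\big(s|V'|^2+|F'''|^2\big)\,dxdt\le C(\mathcal J+\mathcal I).
\]
The same bound holds for $A_{q_1}V(0)=V'(0)-F''(0)$. Finally, apply the identity
\[
\norm{\nabla u}^2=\norm{\curl u}^2+\norm{\dive u}^2,\qquad u\in H_0^1(\Omega)^3,
\]
to the two components of $e^{s\varphi_0}V(0)$. This yields
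\[
\norm{\nabla V(0)}_s\le C\big(\norm{A_{q_1}V(0)}_s+s\norm{V(0)}_s\big),
\]
and the lemma follows.
\end{proof}

We can now conclude. By \eqref{energy} and \eqref{Fpt},
\[
\norm V_{H^1(Q)}^2\le C\big(\norm{V(0)}_{H^1}^2+\norm f_{H^2}^2\big)\le Ce^{-2d_1s}(\mathcal N+\mathcal I).
\]
Apply \eqref{carl} with $G=F''$, and use \eqref{Fpt} and Lemmas \ref{L51} and \ref{L52}. We obtain
\[
\mathcal N\le C\big(s^{-1}+s^3e^{-2(d_1-d_0)s}\big)\mathcal N+Ce^{Cs}\mathcal E^2.
\]
For a fixed large $s$, the first term on the right is absorbed by the left-hand side. Lemma \ref{L51} then gives $\norm f_{H^2}\le C\mathcal E$, which proves Theorem \ref{T3}. \qed

\end{document}
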